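\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, times}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hess}{\operatorname{Hess}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[A short proof of local KPZ behavior]{A short proof of local KPZ behavior under arbitrary scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee proved that for a broad class of random lattice surfaces, in every dimension and under every rescaling, the growth at a point equals a Laplacian plus a squared gradient plus an approximate white noise, up to a negligible error. This note gives a short proof of that theorem. A direct comparison of two surfaces replaces the random walk representation in the original argument. The error is then measured against the nonlinear part of the growth rule, which makes a separate bound on the size of the gradient unnecessary. The proof also needs weaker hypotheses: the growth rule may fail to be differentiable away from the origin, and the noise has to be bounded only from above.
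\end{abstract}

\maketitle

\section{Introduction}
\subsection{The KPZ equation}
Kardar, Parisi and Zhang~\cite{kpz} proposed that the height $f(t,x)$ of a typical randomly growing surface obeys
\begin{align}\label{kpzeq}
\partial_t f = \nu \Delta f + \frac{\lambda}{2}|\nabla f|^2 + \sqrt{D}\,\xi,
\end{align}
where $\xi$ is space-time white noise and $\nu,\lambda,D$ are parameters. In one space dimension the equation has a solution theory~\cite{bg, hairer}, and lattice models close to those below have known scaling limits, at the critical noise strength~\cite{ac} and below it~\cite{llwz}. Much less is understood in higher dimensions. Chatterjee~\cite{local} showed that the \emph{form} of \eqref{kpzeq} can be recovered from a lattice model in any dimension, without identifying a limit and whatever the scaling. Our purpose is to give a simpler proof of his theorem. We begin by recalling its setting.

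\subsection{Local KPZ growth}
Fix $d\ge1$ and let $A:=\{0,\pm e_1,\ldots,\pm e_d\}\subseteq\zz^d$. For $u\in\rr^A$, write $\bar u$ for the mean of its coordinates and $|u|$ for its Euclidean norm. Let $\one\in\rr^A$ be the vector with every coordinate equal to $1$.

Consider random functions $f_\ve:\zz_{\ge0}\times\zz^d\to\rr$ indexed by $\ve>0$. A \emph{scaling} is a choice of positive numbers $\alpha,\beta,\gamma$, depending on $\ve$, such that $\alpha\to0$ and $\beta\to0$ as $\ve\to0$. On $U:=\rr_{>0}\times\rr^d$, define
\[
f^{(\ve)}(t,x):=\gamma f_\ve(\lceil t/\alpha\rceil,\lceil x/\beta\rceil),
\]
with ceilings taken coordinatewise. Writing $v:=(f^{(\ve)}(t,x+\beta a))_{a\in A}$, the discrete derivatives at $(t,x)$ are
\begin{gather*}
\tilde\partial_t f^{(\ve)}:=\frac{f^{(\ve)}(t+\alpha,x)-f^{(\ve)}(t,x)}{\alpha},\\
\tilde\Delta f^{(\ve)}:=\frac{(2d+1)(\bar v-v_0)}{\beta^2},\qquad
|\tilde\nabla f^{(\ve)}|^2:=\frac{|v-\bar v\one|^2}{2\beta^2}.
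\end{gather*}

\begin{defn}[{\cite[Definition 1.1]{local}}]\label{kpzdef}
The family $f^{(\ve)}$ has `local KPZ behavior' if there are positive numbers $\nu,\lambda,D$, depending on $\ve$, and random fields $\xi^{(\ve)},R^{(\ve)}$ on $U$ such that
\begin{align}\label{decomp}
\tilde\partial_t f^{(\ve)}=\nu\tilde\Delta f^{(\ve)}+\frac\lambda2|\tilde\nabla f^{(\ve)}|^2+\sqrt D\,\xi^{(\ve)}+R^{(\ve)}
\end{align}
on $U$, and such that, as $\ve\to0$:
\begin{enumerate}
\item $\xi^{(\ve)}$ converges in law to white noise on $U$, in the sense of Section~\ref{whitesec};
\item at each fixed $(t,x)\in U$, the ratio of $R^{(\ve)}$ to each of the other three terms on the right of \eqref{decomp}, and also to their sum, tends to zero in probability.
\end{enumerate}
\end{defn}

\subsection{The growth models}\label{modelsec}
Take a `driving function' $\phi:\rr^A\to\rr$ and i.i.d.\ `noise variables' $z_{n,y}$, for $n\ge1$ and $y\in\zz^d$. The surface starts from $f_\ve(0,\cdot)\equiv0$ and evolves by
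\begin{align}\label{growth}
f_\ve(n+1,y)=\phi\bigl((f_\ve(n,y+a))_{a\in A}\bigr)+\ve z_{n+1,y}.
\end{align}
The hypotheses on $\phi$ are these.
\begin{itemize}
\item {\it Equivariance.} $\phi(0)=0$, and $\phi(u+c\one)=\phi(u)+c$ for all $u$ and all $c\in\rr$.
\item {\it Monotonicity.} $\phi$ is nondecreasing in each coordinate.
\item {\it Symmetry.} $\phi$ is invariant under permutations of the coordinates.
\item {\it Regularity and nondegeneracy.} $\phi$ is $C^2$ near $0$, and $\hess\phi(0)\ne0$.
\item {\it Strict Edwards--Wilkinson domination.} $\phi(u)\ge\bar u$ for all $u$. Moreover, $u_k-\bar u_k\one\to0$ along any sequence with $\phi(u_k)-\bar u_k\to0$.
\end{itemize}
By symmetry, the diagonal entries of $\hess\phi(0)$ have a common value $q$, and the off-diagonal entries have a common value $r$. The hypotheses on a generic noise variable $z$ are these.
\begin{itemize}
\item {\it Moments.} $\ee(z)=0$ and $\sigma^2:=\ee(z^2)<\infty$.
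\item {\it Upper bound.} $z\le B$ almost surely, for some constant $B$.
\item {\it No atoms.} $\pp(z=c)=0$ for every $c\in\rr$.
\end{itemize}

\subsection{Results}
We prove the following theorem.

\begin{thm}\label{mainthm}
Under the hypotheses of Subsection \ref{modelsec}, $f^{(\ve)}$ has local KPZ behavior for every scaling, with coefficients
\[
\nu=\frac{\beta^2}{(2d+1)\alpha},\qquad
\lambda=\frac{2(q-r)\beta^2}{\alpha\gamma},\qquad
D=\frac{\sigma^2\ve^2\beta^d\gamma^2}{\alpha}.
\]
\end{thm}

This contains the main result of \cite{local}, Theorem 1.2 there, which assumes in addition that $\phi$ is differentiable everywhere and that $z$ is bounded on both sides and has a density.

The only earlier proof that we know is the one in \cite{local}, and ours owes several things to it: the choice of $\xi^{(\ve)}$, the idea of bounding the mean growth by discarding the first layer of noise, and the use of the most recent noise variable to keep denominators away from zero. As noted there, the second idea has counterparts in work on the stochastic Burgers equation~\cite{dunlap, dgr}. The simplification comes from two changes.

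First, \cite{local} controls the effect of the first layer by differentiating the height in the noise variables. The derivatives are identified with the transition probabilities of a backward random walk, using results from \cite{super}, and are then integrated. We use instead the fact that the dynamics preserves order, and this takes one induction step. Such comparisons are classical for monotone maps that commute with constants~\cite{ct, bs}. Chatterjee and Souganidis~\cite{cs} used them to simplify the theory of deterministic growth, and the associated Lipschitz property of $\phi$ also appears in \cite{super}.

Second, \cite{local} passes through a bound on the size of the gradient. It proves a quadratic lower bound for $\phi(u)-\bar u$ by a compactness argument, deduces that the squared gradient is of order at most $\ve$, and compares the remainder with that (Lemmas 4.7--4.10 there). We compare the remainder directly with $\phi(u)-\bar u$, which is the quantity that the mean growth controls. The gradient bound then becomes a by-product.

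As a result, the three short lemmas of Section \ref{proofsec} do the work of statements 4.1--4.15 of \cite{local} and of the random walk theory behind them. We also give the details of the convergence to white noise, which are omitted in \cite{local}. The only result we quote, apart from textbook facts, is L\'evy's continuity theorem for random distributions, which \cite{local} uses too.

\subsection{Application to directed polymers}
For the driving function
\begin{align}\label{polyphi}
\phi(u)=\log\biggl(\frac1{2d+1}\sum_{a\in A}e^{u_a}\biggr),
\end{align}
$f_\ve$ is the log-partition function of a directed polymer at inverse temperature $\ve$. Local KPZ behavior for this model was obtained in \cite[Theorem 1.6]{local} for bounded noise. Here the comparison step can be replaced by the usual annealed bound~\cite{comets}, which allows Gaussian noise, for example.

\begin{thm}\label{polythm}
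Let $\phi$ be given by \eqref{polyphi}. Suppose that $z$ has mean zero, finite variance and no atoms, and that $\ee(e^{\theta z})<\infty$ for some $\theta>0$. Then the conclusion of Theorem \ref{mainthm} holds, with $q-r=1/(2d+1)$.
\end{thm}

\subsection{An open question}
It is asked in \cite{local} whether the noise may be unbounded. For general $\phi$, we do not know how to remove the upper bound on $z$. The proof below shows that it would be enough to bound $\ee(f_\ve(n+1,0)-f_\ve(n,0))$ by a constant multiple of $\ve$, uniformly in $n$.

Section \ref{sketchsec} outlines the argument, Section \ref{whitesec} treats the noise term, and Section~\ref{proofsec} proves the two theorems.

\section{Sketch of the proof of Theorem \ref{mainthm}}\label{sketchsec}
Let $Q$ be the vector of heights around a lattice point, centered by their mean. By equivariance, one step of growth at that point is exactly
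\[
\text{Laplacian term}+\phi(Q)+\text{noise term}.
\]
The task is to replace $\phi(Q)$ by its Taylor approximation $\frac12(q-r)|Q|^2$.

The Laplacian and noise terms have mean zero, so $\ee(\phi(Q))$ is the speed of the mean height. At time $1$ the surface lies below the flat surface of height $B\ve$. Since the dynamics preserves order, that speed never exceeds $B\ve$. Thus the nonnegative variable $\phi(Q)$ is of order at most $\ve$ at all times. By strict domination $Q$ is small, so the Taylor error is a vanishing fraction of $\phi(Q)$, and hence of $\ve$. The Laplacian term, the noise term and the sum of the three terms each contain an independent summand of size $\ve$, so none of them is likely to be much smaller than $\ve$.

\section{Space-time white noise}\label{whitesec}
White noise on $U$ is the random tempered distribution $\xi$ on $\rr^{d+1}$ such that
\[
\ee(e^{\mathrm{i}\langle\xi,h\rangle})=\exp\biggl(-\frac12\int_Uh^2\biggr)
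\]
for every real Schwartz function $h$. Convergence in law refers to the strong dual topology on tempered distributions. We use Fernique's version of L\'evy's continuity theorem, in the form given in \cite[Corollary 2.4]{bdw}: \emph{random tempered distributions $X_k$ converge in law to a random tempered distribution $X$ if and only if $\ee(e^{\mathrm{i}\langle X_k,h\rangle})\to\ee(e^{\mathrm{i}\langle X,h\rangle})$ for every real Schwartz function $h$.}

For $(t,x)\in U$, define
\begin{align}\label{xidef}
\xi^{(\ve)}(t,x):=\sigma^{-1}(\alpha\beta^d)^{-1/2}z_{\lceil t/\alpha\rceil+1,\lceil x/\beta\rceil},
\end{align}
and extend $\xi^{(\ve)}$ by zero outside $U$. The integral $\int|\xi^{(\ve)}(p)|(1+|p|)^{-d-2}dp$ has finite mean, so $\xi^{(\ve)}$ is almost surely a tempered distribution.

\begin{prop}\label{whiteprop}
For every scaling, $\xi^{(\ve)}\to\xi$ in law as $\ve\to0$.
\end{prop}
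\begin{proof}
The level sets of $(\lceil t/\alpha\rceil,\lceil x/\beta\rceil)$ divide $U$ into boxes $C_j$ of volume $V=\alpha\beta^d$, whose diameters tend to zero. For a real Schwartz function $h$,
\[
\langle\xi^{(\ve)},h\rangle=\sum_jc_j\zeta_j,\qquad c_j:=V^{-1/2}\int_{C_j}h,
\]
where the $\zeta_j$ are independent copies of $z/\sigma$ and the series converges absolutely almost surely. We have $\sup_j|c_j|\le V^{1/2}\sup|h|\to0$. Let $h_\ve$ be equal on each box to the average of $h$ over that box. Then $|h_\ve|\le\sup|h|$ and $h_\ve\to h$ pointwise on $U$, so dominated convergence gives
\[
\sum_jc_j^2=\int_Uhh_\ve\to\int_Uh^2.
\]
The characteristic function $\chi$ of $z/\sigma$ satisfies $\log\chi(s)=-(1+o(1))s^2/2$ as $s\to0$. Therefore $\ee(e^{\mathrm{i}\langle\xi^{(\ve)},h\rangle})=\prod_j\chi(c_j)\to\exp(-\frac12\int_Uh^2)$.
\end{proof}

\section{Proofs}\label{proofsec}
Put $\kappa:=(q-r)/2$ and $H:=\{w\in\rr^A:\bar w=0\}$. Take $n\ge1$ and $y\in\zz^d$, which may depend on $\ve$ in any way. Let $u:=(f_\ve(n,y+a))_{a\in A}$ and $Q:=u-\bar u\one\in H$, and define
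\[
L:=\bar u-u_0,\qquad \Phi:=\phi(Q),\qquad G:=\kappa|Q|^2,\qquad N:=\ve z_{n+1,y}.
\]
Domination gives $\Phi\ge0$, and equivariance turns \eqref{growth} into
\begin{align}\label{exact}
f_\ve(n+1,y)-f_\ve(n,y)=L+\Phi+N.
\end{align}
The first lemma is the only one that uses the upper bound on the noise.

\begin{lmm}\label{meanlmm}
$\ee(\Phi)\le B\ve$.
\end{lmm}
\begin{proof}
Monotonicity and equivariance give $|\phi(w)-\phi(w')|\le\max_a|w_a-w'_a|$, so all heights are integrable, by induction on time. By translation invariance, $m_k:=\ee(f_\ve(k,x))$ does not depend on $x$. Hence $\ee(L)=\ee(N)=0$, and \eqref{exact} gives $\ee(\Phi)=m_{n+1}-m_n$.

Let $g$ be the surface grown from $g(0,\cdot)\equiv0$ by the rule \eqref{growth}, with each $z_{k,x}$ replaced by $z_{k+1,x}$. It has the same law as $f_\ve$. We claim that almost surely,
\begin{align}\label{compare}
f_\ve(k+1,x)\le g(k,x)+B\ve\qquad\text{for all $k\ge0$ and $x\in\zz^d$.}
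\end{align}
For $k=0$ this says that $z_{1,x}\le B$. If it holds for $k$, then by monotonicity and equivariance,
\[
f_\ve(k+2,x)\le\phi\bigl((g(k,x+a))_{a\in A}\bigr)+B\ve+\ve z_{k+2,x}=g(k+1,x)+B\ve.
\]
Taking expectations in \eqref{compare} yields $m_{n+1}\le m_n+B\ve$.
\end{proof}

The second lemma is Taylor's formula, with smallness measured by $\phi$ itself.

\begin{lmm}\label{taylorlmm}
We have $\kappa>0$, and $\phi>0$ on $H\setminus\{0\}$. Moreover, $\kappa|w|^2/\phi(w)\to1$ as $\phi(w)\to0$ with $w\in H\setminus\{0\}$.
\end{lmm}
\begin{proof}
By symmetry, $\nabla\phi(0)$ is a multiple of $\one$ and $\hess\phi(0)=2\kappa I+r\one\one^T$. Since $H$ is orthogonal to $\one$,
\begin{align}\label{taylor}
\phi(w)=\kappa|w|^2+o(|w|^2)\qquad\text{as $w\to0$ in $H$.}
\end{align}
As $\phi\ge0$ on $H$, this gives $\kappa\ge0$. Equivariance makes $\nabla\phi$ constant along $\rr\one$, so $\hess\phi(0)\one=0$. If $\kappa$ were zero, this would force $r=0$, contradicting nondegeneracy. Thus $\kappa>0$.

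On $H$, strict domination says that $\phi(w)\to0$ implies $w\to0$. Applied to constant sequences, this shows that $\phi>0$ on $H\setminus\{0\}$. Combined with \eqref{taylor}, it gives the stated limit.
\end{proof}

The third lemma handles the denominators. Let $\omega(s):=\sup_{c\in\rr}\pp(|z-c|\le s)$. The distribution function of $z$ is continuous, hence uniformly continuous, so $\omega(s)\to0$ as $s\to0$.

\begin{lmm}\label{balllmm}
If $Y$ is any one of $L$, $N$ and $L+G+N$, then $\pp(|Y|\le s\ve)\le\omega(2s)$ for all $s>0$.
\end{lmm}
\begin{proof}
In each case $Y=b\ve z+W$, where $b$ is a constant with $|b|\ge1/2$ and $z$ is a noise variable independent of $W$. For $N$ and $L+G+N$, take $z=z_{n+1,y}$ and $b=1$. For $L$, take $z=z_{n,y}$ and $b=-2d/(2d+1)$; this works because $\ve z_{n,y}$ enters $u_0$ additively and does not enter the other coordinates of $u$. Now condition on $W$.
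\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $(t,x)\in U$, and take $n=\lceil t/\alpha\rceil\ge1$ and $y=\lceil x/\beta\rceil$. The coefficients $\nu,\lambda,D$ in the theorem are positive, since $\kappa>0$ and $\sigma>0$. With $\xi^{(\ve)}$ as in \eqref{xidef}, substitution shows that at $(t,x)$,
\[
\nu\tilde\Delta f^{(\ve)}=\frac\gamma\alpha L,\qquad
\frac\lambda2|\tilde\nabla f^{(\ve)}|^2=\frac\gamma\alpha G,\qquad
\sqrt D\,\xi^{(\ve)}=\frac\gamma\alpha N.
\]
So by \eqref{exact}, the decomposition \eqref{decomp} holds with $R^{(\ve)}(t,x)=(\gamma/\alpha)(\Phi-G)$. Condition (1) of Definition \ref{kpzdef} is Proposition \ref{whiteprop}. In condition (2), the factor $\gamma/\alpha$ cancels from all four ratios.

By Lemma \ref{balllmm}, $L$, $N$ and $L+G+N$ are nonzero almost surely. Since $Q_0=-L$, so are $Q$, $G$ and $\Phi$. By Lemma \ref{meanlmm} and Markov's inequality, $\Phi/\ve$ is tight. In particular $\Phi\to0$ in probability, and Lemma \ref{taylorlmm} gives $G/\Phi\to1$ in probability. Hence $(\Phi-G)/G\to0$ in probability. If $Y$ is $L$, $N$ or $L+G+N$, write
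\[
\frac{\Phi-G}{Y}=\biggl(1-\frac G\Phi\biggr)\cdot\frac\Phi\ve\cdot\frac\ve Y.
\]
The first factor tends to zero in probability, the second is tight, and the third is tight by Lemma \ref{balllmm}. The product therefore tends to zero in probability.
\end{proof}

The argument applies to any choice of $n\ge1$ and $y$, and it shows that $G/\ve=(G/\Phi)(\Phi/\ve)$ is tight as $\ve\to0$. Differences of neighboring heights are thus of order at most $\sqrt\ve$ in probability, which recovers \cite[Theorem 1.3]{local}.

It remains to treat the polymer with unbounded noise.

\begin{proof}[Proof of Theorem \ref{polythm}]
The function \eqref{polyphi} is smooth, equivariant, monotone and symmetric, and differentiation gives $q-r=1/(2d+1)$. For $w\in H$,
\[
e^{\phi(w)}-1=\frac1{2d+1}\sum_{a\in A}(e^{w_a}-1-w_a).
\]
Each summand is nonnegative and tends to zero only if $w_a\to0$. Together with equivariance, this gives strict domination.

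We only need a substitute for \eqref{compare}. Let $M(\ve):=\ee(e^{\ve z})$ for $0<\ve\le\theta$, let $g$ be as in Lemma \ref{meanlmm}, and let $\ee'$ denote conditional expectation given the noise at times $2,3,\ldots$. The recursion \eqref{growth} is linear in $e^{f_\ve}$, so induction on $k$ gives $\ee'(e^{f_\ve(k+1,x)})=M(\ve)e^{g(k,x)}$. By two applications of Jensen's inequality,
\[
\ee'(f_\ve(k+1,x))\le g(k,x)+\log M(\ve)\le g(k,x)+\frac{\ve}{\theta}\log M(\theta).
\]
Thus Lemma \ref{meanlmm} holds for $\ve\le\theta$ with $B=\theta^{-1}\log M(\theta)$, and the rest of the proof of Theorem \ref{mainthm} is unchanged.
\end{proof}

\end{document}
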